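\documentclass{article}
\usepackage[left=3cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[round]{natbib}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{The Efficiency Bound for Randomized Trials with Many Small Centers,\\ and an Estimator That Attains It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
Many randomized trials recruit a few patients in each of a large number of centers. Alene, Vansteelandt and Van Lancker analyze such trials by augmented inverse probability weighting, with outcome predictions averaged over the center effects, and conclude that their estimators are efficient. We determine the efficiency bound for counterfactual means and the average treatment effect in this regime. It generally lies strictly below the variance of those estimators, and the ratio can be arbitrarily large. We then construct a single estimator that attains the bound, in the local asymptotic minimax sense, at every distribution with finite second moments. The estimator is exactly unbiased over the randomization and has a consistent variance estimator. It requires no outcome model, no smoothness and no convergence rates. Center sizes may be unbounded and informative, and any known within-center randomization scheme satisfying positivity is allowed. For Gaussian mixed models we give the bound in closed form.

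\section{Introduction}
In a trial with independent patients, augmented inverse probability weighting (AIPW) with the true outcome regression is semiparametrically efficient \citep{rrz,hahn}. In a multi-center trial, the outcome regression involves an unobserved center effect. When centers are small, this effect cannot be estimated consistently, however many centers take part. It is then unclear how much precision is achievable without trusting a model.

\citet{alene} study this problem under simple randomization. They fit a mixed model, average its predictions over the distribution of the center effects, and use the averages in an AIPW estimator. Their main result (Section 3 and Appendix A.2 of that paper) states that this estimator is asymptotically normal as the number of centers grows, that it behaves as if the predictions were known, and that it is therefore efficient. They advise against predictions based on best linear unbiased predictors (BLUPs) in small centers.

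Averaged predictions ignore what the other patients in a center reveal about its effect. We find out exactly how much of this information can be used. Our contributions are as follows.
\begin{enumerate}
\item We construct an estimator that is exactly unbiased over the randomization and whose asymptotic variance is an explicit quantity $V^*$, at every distribution with finite second moments (Theorem~\ref{th:upper}).
\item We prove that $V^*$ is the local asymptotic minimax risk at every such distribution. Under a condition that covers mixed logistic models, it is also the classical semiparametric bound for regular estimators. An example shows that this last statement needs some condition (Theorem~\ref{th:lower}).
\item We show that averaged predictions are inefficient unless the relevant regression function does not vary between centers. We also show that the variance obtained with known center effects is generally unattainable (Theorem~\ref{th:compare}). For Gaussian mixed models we compute $V^*$ and the efficient influence function (Theorem~\ref{th:gauss}).
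\end{enumerate}

The closest earlier work is that of \citet{pk21}. They improve on AIPW for clustered data by subtracting a multiple of the sum of the other patients' residuals, and they leave the efficient influence function undetermined. \citet{yang} also lists efficiency theory for clustered data as an open problem. Both papers allow unknown assignment probabilities; we settle the case where these are known. The estimator of \citet{pk21} can lose an unbounded factor relative to $V^*$ (Section~\ref{sec:gauss}). Bounds are available for cluster-randomized trials \citep{wang} and for models with unrestricted interference within clusters \citep{pk22}. In neither setting can one patient's outcome be used to adjust another's.

Our problem can also be viewed as one of non-monotone missing data. The idea of projecting on an augmentation space is due to \citet{rrz}. \citet{brw} and \citet{berrett} construct efficient estimators in related problems, and \citet{xu} give computable approximations. Berrett assumes complete cases and smoothness. Here there are no complete cases, and the full data are restricted to a mixture of product laws. Our construction borrows leave-one-out adjustment \citep{am,loop}, kernel control variates \citep{oates}, the anchored decomposition of a function \citep{kuo}, and stability arguments for ridge regression \citep{be,zhang}.

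Section~\ref{sec:est} defines the bound and the estimator, and Section~\ref{sec:inf} states the main results. Section~\ref{sec:comp} compares the bound with existing methods. Section~\ref{sec:disc} discusses the scope of the results. Proofs are in the Appendix.

\section{Estimation}\label{sec:est}
\subsection{Notation}
We observe $k$ independent and identically distributed centers, indexed by $c$. A generic center has size $N\ge1$ and an unobserved effect $U$, which we take to include $N$. Given $U$, the triples $Z_i=(X_i,Y_i^0,Y_i^1)$, $i=1,\dots,N$, of baseline covariates and potential outcomes are independent draws from a law $F_U$. Covariates lie in a Borel subset of a Euclidean space and outcomes in a Borel set $\mathcal Y\subseteq\mathbb R$. The distribution of $(N,F_U)$ is unrestricted. We call $Z=(Z_1,\dots,Z_N)$ the \emph{table} of the center, and write $X=(X_1,\dots,X_N)$. Conditioning on $X$ includes conditioning on $N$.

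Given $(U,Z)$, the assignment $A\in\{0,1\}^N$ has a known law $\pi(\cdot\mid X)$. We assume that $p_i=P(A_i=1\mid X)\in[\delta,1-\delta]$ for a constant $\delta>0$ and all values of $X$. This covers simple randomization, randomization stratified by center, covariate-adaptive schemes run within centers, and cluster randomization. We take $\pi$ to be invariant under relabeling of the patients. This loses no generality: labels can be permuted at random, and the original ordering can be regenerated from the permuted data using $\pi$ alone.

The observed outcomes are $Y=Y^A=(Y_i^{A_i})_{i\le N}$, and the observation $O=(X,A,Y)$ has law $P$. The sample space consists of the triples $(x,a,y)$ with $\pi(a\mid x)>0$.

For known $\lambda_0,\lambda_1$ and a known weight $W=w(N)\ge1$, the estimand is
\[
\theta=\theta(P)=\E\{W(\lambda_1Y_1^1+\lambda_0Y_1^0)\}/\E W .
\]
The choice $(\lambda_1,\lambda_0)=(1,0)$ gives the counterfactual mean under treatment, and $(1,-1)$ gives the average treatment effect (ATE). The weights $w(n)=1$ and $w(n)=n$ refer to a random center and a random patient, respectively. Put $G^2=W^2(1+N^{-1}\sum_iY_i^2)$. The model $\M$ consists of all laws $P$ as above with $\E G^2<\infty$.

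For a function $f$ of the observation and a table $z=(x,y^0,y^1)$, let
\[
Kf(z)=\sum_a\pi(a\mid x)f(x,a,y^a)
\]
be the mean of $f$ over the randomization. The inverse probability weighted statistic
\[
T=\frac WN\sum_{i=1}^N\Big\{\frac{\lambda_1A_i}{p_i}+\frac{\lambda_0(1-A_i)}{1-p_i}\Big\}Y_i
\]
satisfies $KT(Z)=(W/N)\sum_i(\lambda_1Y_i^1+\lambda_0Y_i^0)$. Hence $\E T=\theta\E W$. Also $|T|$ is at most a constant times $G$.

Let $\G$ be the set of bounded measurable functions $g$ that vanish for all large $N$ and satisfy $Kg(z)=0$ for every table $z$. This set depends only on the design. Let $\Lambda$ be its closure in $L^2(P)$ and let $g^*$ be the projection of $T$ on $\Lambda$. Define
\begin{equation}\label{eq:V}
\phi^*=\frac{T-\theta W-g^*}{\E W},\qquad
V^*(P)=\E\phi^{*2}=\inf_{g\in\G}\frac{\E(T-\theta W-g)^2}{(\E W)^2}.
\end{equation}
The last equality holds because $\Lambda$ is orthogonal to all square-integrable functions of $X$. Note also that $\Lambda$ is stable under multiplication by bounded functions of $X$.

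\subsection{Existing approach}
Under simple randomization with probability $p$, an AIPW estimator with predictions $\hat m_{1i},\hat m_{0i}$ has the form $\sum_c\{T_c-g_h(O_c)\}/\sum_cW_c$, where
\begin{equation}\label{eq:gh}
g_h=\frac WN\sum_{i=1}^N(A_i-p)h_i,\qquad h_i=\frac{\lambda_1\hat m_{1i}}{p}-\frac{\lambda_0\hat m_{0i}}{1-p}.
\end{equation}
We write $V(h)=\E(T-\theta W-g_h)^2/(\E W)^2$. The averaged predictions of \citet{alene} converge to functions of $X_i$ alone. The next result shows how much more is allowed. A subscript $-i$ means that patient $i$ is omitted.

\begin{proposition}\label{pr:form}
Under simple randomization, $\G$ consists of the functions $\sum_{i\le N}(A_i-p)h_i(X,A_{-i},Y_{-i})$, where the $h_i$ are bounded and vanish for large $N$. Moreover, with
\[
\bar\Pi f=\frac1N\sum_{i=1}^N\frac{A_i-p}{p(1-p)}\E\{(A_i-p)f\mid X,A_{-i},Y_{-i}\},
\]
we have $T-g^*=\lim_{j\to\infty}(I-\bar\Pi)^jT$ in $L^2(P)$.
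\end{proposition}

\subsection{Proposed approach}
We first need a way to generate $\G$ for an arbitrary design. Fix $y^\circ\in\mathcal Y$. For $J\subseteq\{1,\dots,n\}$, let $y^{[J]}$ be the vector $y$ with its entries outside $J$ replaced by $y^\circ$. For a center of size $n$, define
\begin{align}
\Delta_Sf(x,a,y)&=\sum_{J\subseteq S}(-1)^{|S\setminus J|}f(x,a,y^{[J]}),\notag\\
Rf(x,a,y)&=\sum_{S\subseteq\{1,\dots,n\}}\ \sum_{a'}\pi(a'\mid x,\,a'_S=a_S)\,\Delta_Sf(x,a',y).\label{eq:R}
\end{align}
Lemma~\ref{le:R} in the Appendix shows that $f-Rf$ always has mean zero over the randomization, and that every element of $\G$ arises in this way.

Let $\kappa(o)$ be the feature map, with values in a separable Hilbert space $\mathbb H$, of the kernel $\one\{n=\tilde n,\,a=\tilde a\}\exp(-\|x-\tilde x\|^2-\|y-\tilde y\|^2)$. Put $\Phi=(\kappa-R\kappa)/(1+3^N)$. We use only the following properties, which are verified in Appendix~\ref{app:aug}:
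\begin{equation}\label{eq:F}
\|\Phi\|\le1,\qquad K\Phi=0,\qquad \{\ip\beta\Phi:\beta\in\mathbb H\}\text{ is dense in }\Lambda\text{ for every }P.
\end{equation}
Under simple randomization there is a much cheaper choice, $\Phi=N^{-1}\sum_i(A_i-p)\kappa_i$. Here $\kappa_i$ is the feature map of the Gaussian kernel in $(X,Y_{-i})$ multiplied by the indicator that the values of $(N,i,A_{-i})$ agree.

\begin{itemize}[leftmargin=4em]
\item[\textbf{Step 1:}] \textbf{Model fitting}\\
Let $\gamma=k^{2/3}$ and $\Phi_c=\Phi(O_c)$. For each center $c$, let $\hat\beta_{-c}$ minimize
\[
\sum_{d\ne c}(T_d-\ip\beta{\Phi_d})^2+\gamma\|\beta\|^2 .
\]
\item[\textbf{Step 2:}] \textbf{Predicting}\\
Compute $r_c=T_c-\ip{\hat\beta_{-c}}{\Phi_c}$. These are the leave-one-out residuals of a kernel ridge regression, so a single $k\times k$ matrix inversion gives all of them.
\item[\textbf{Step 3:}] \textbf{Averaging}\\
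With $\bar W=k^{-1}\sum_cW_c$, set
\[
\hat\theta=\frac{\sum_cr_c}{\sum_cW_c},\qquad \hat V=\frac1{k\bar W^2}\sum_c(r_c-\hat\theta W_c)^2 .
\]
\end{itemize}

\section{Inference}\label{sec:inf}
Our first result describes $\hat\theta$ both in finite samples and as $k\to\infty$. Define
\[
\epsilon_k(P)=\inf_{\beta\in\mathbb H}\big\{\E(g^*-\ip\beta\Phi)^2+k^{-1/3}\|\beta\|^2\big\}+4k^{-1/3}\E T^2 .
\]
By \eqref{eq:F}, $\epsilon_k(P)\to0$ for every $P\in\M$.

\begin{theorem}\label{th:upper}
Let $P\in\M$ and $k\ge2$.
\begin{enumerate}[label=(\alph*)]
\item Given the $k$ tables, $\hat\theta$ has mean $\sum_cKT(Z_{(c)})/\sum_cW_c$, where $Z_{(c)}$ is the table of center $c$. That is, it is exactly unbiased for the in-sample version of $\theta$.
\item There is a random variable $\xi_k$ with $\E\xi_k^2\le\epsilon_k(P)$ such that
\[
\sqrt k(\hat\theta-\theta)=\frac1{\bar W}\Big\{\frac{\E W}{\sqrt k}\sum_c\phi^*(O_c)-\xi_k\Big\}.
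\]
If $w=1$, then $\E\hat\theta=\theta$ and $V^*\le k\Var(\hat\theta)\le V^*+\epsilon_k(P)$.
\item As $k\to\infty$, $\sqrt k(\hat\theta-\theta)\to N(0,V^*)$ in distribution and $\hat V\to V^*$ in probability.
\end{enumerate}
\end{theorem}

When $V^*>0$, Wald intervals with standard error $(\hat V/k)^{1/2}$ are therefore asymptotically valid. No heterogeneity variance needs to be estimated, and center size may be associated with the treatment effect.

We next show that $V^*$ cannot be improved. Let $B(P,\varepsilon)=\{Q\in\M:\int G^2\,d|Q-P|\le\varepsilon\}$. Regularity of estimators and efficient influence functions refer to paths in $\M$ that are differentiable in quadratic mean and along which $\E G^2$ stays bounded. Part (b) below uses the following condition.
\begin{itemize}
\item[(C)] For some $y^\circ\in\mathcal Y$, $P(Y_1^a=y^\circ\mid U,X_1)>0$ almost surely for $a=0,1$. In addition, either $\mathcal Y$ is finite or these probabilities are bounded below by a positive constant.
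\end{itemize}
Every mixed logistic model for a binary outcome satisfies (C).

\begin{theorem}\label{th:lower}
\begin{enumerate}[label=(\alph*)]
\item For every $P\in\M$, with the infimum taken over all estimators,
\begin{align*}
V^*(P)&=\lim_{\varepsilon\downarrow0}\liminf_{k\to\infty}\ \inf_{\tilde\theta}\sup_{Q\in B(P,\varepsilon)}k\E_Q\{\tilde\theta-\theta(Q)\}^2\\
&=\lim_{\varepsilon\downarrow0}\limsup_{k\to\infty}\sup_{Q\in B(P,\varepsilon)}k\E_Q\{\hat\theta-\theta(Q)\}^2 .
\end{align*}
\item Under (C), $\phi^*$ is the efficient influence function. The limit law of any regular estimator is then $N(0,V^*)$ convolved with some other law, and $\hat\theta$ is regular and efficient.
\item There is a law $P$ with finite support at which the efficient influence function has variance strictly smaller than $V^*(P)$.
\end{enumerate}
\end{theorem}

Part (c) explains the formulation of part (a). At certain laws, impossible outcome combinations impose extra restrictions on smooth paths. By (a), no estimator can profit from these restrictions throughout a neighborhood of the law.

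\textit{Remark 1.} Both $\hat\theta$ and $\phi^*$ are linear in $(\lambda_0,\lambda_1)$. Theorem~\ref{th:upper} thus gives the joint limit law of the two estimated counterfactual means. The delta method then covers risk ratios and odds ratios, and the resulting estimators are efficient under (C).

\textit{Remark 2.} Under simple randomization, BLUPs can be used safely in small centers. Split the centers into a fixed number of folds and estimate the parameters of a mixed model outside each fold. Predict for patient $i$ in \eqref{eq:gh} from $(X,A_{-i},Y_{-i})$ only. Suppose that, for some $h$, $\|g_{\hat h}-g_h\|_{L^2(P)}\to0$ in probability. Then the estimator is asymptotically normal with variance $V(h)$, whether or not the model is linear or correct. Indeed, given the other folds, the terms $(g_{\hat h}-g_h)(O_c)$ in a fold are independent with mean zero and vanishing variance. This is the usual cross-fitting argument \citep{dml}.

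\section{Comparison with existing estimators}\label{sec:comp}
\subsection{General outcomes}
Assume simple randomization. Let $m_a(U,x)=\E(Y_1^a\mid U,X_1=x)$ and
\[
h_U(x)=\frac{\lambda_1m_1(U,x)}p-\frac{\lambda_0m_0(U,x)}{1-p}.
\]
Write $g_{\rm or}$ and $V_{\rm or}$ for $g_h$ and $V(h)$ with $h_i=h_U(X_i)$. These describe the oracle estimator that knows the center effects.

\begin{theorem}\label{th:compare}
\begin{enumerate}[label=(\alph*)]
\item Let $h_i=h(N,X_i)$ with $\E W^2h_1^2<\infty$. Then $V(h)>V^*$, unless $h_U(X_1)=h(N,X_1)$ almost surely on $\{N\ge2\}$.
\item $V^*=V_{\rm or}+\E(g_{\rm or}-g^*)^2/(\E W)^2$. Suppose that each $Y_1^a$ has, given $(U,X_1)$, a positive density with respect to a fixed $\sigma$-finite measure. Then $V^*=V_{\rm or}$ if and only if $h_U(X_1)$ is almost surely a function of $X$.
\end{enumerate}
\end{theorem}

Consider the linear and logistic mixed models of \citet{alene} with a nondegenerate random intercept, independent of $X$, and suppose $P(N\ge2)>0$. For the ATE and for the counterfactual mean under treatment, $h_U$ is strictly increasing in that intercept. Hence
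\[
V_{\rm or}<V^*<V(h)\qquad\text{for every }h_i=h(N,X_i).
\]
The efficiency claim in \citet{alene} therefore fails in these models, under either reading of ``known predictions''. If these are the limits of the averaged predictions, the resulting variance is not minimal. If they are the center-specific regressions, no regular estimator achieves the resulting variance (by Theorem~\ref{th:lower}(b) and Theorem~\ref{th:gauss} below).

\subsection{Gaussian outcomes}\label{sec:gauss}
Return to a general design, take $\mathcal Y=\mathbb R$, and suppose that $P\in\M$ is generated by
\begin{equation}\label{eq:lmm}
Y_i^a=\nu_a(N,X_i)+q_a(X_i)'b+e_i^a .
\end{equation}
Here $b$ is a centered normal vector, the $e_i^a$ are independent $N(0,\sigma^2)$ with $\sigma>0$, and $b$, the errors and $X$ are independent. Stack the $2N$ potential outcomes in a vector, with conditional mean $\nu$ and covariance matrix $\Omega$ given $X$. Let $\ell$ have the entry $W\lambda_a/N$ in the position of $Y_i^a$. For an assignment $a$, let $L_a$ be the $N\times2N$ matrix that selects the observed outcomes. Put
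\[
\Omega_a=L_a\Omega L_a',\qquad \I=\sum_a\pi(a\mid X)L_a'\Omega_a^{-1}L_a .
\]
The matrix $\I$ is positive definite, because each potential outcome is observed with positive probability.

\begin{theorem}\label{th:gauss}
Under \eqref{eq:lmm}, the conclusions of Theorem~\ref{th:lower}(b) hold, with
\[
\phi^*=\frac{\ell'\nu-\theta W+\ell'\I^{-1}L_A'\Omega_A^{-1}(Y-L_A\nu)}{\E W},\qquad
V^*=\frac{\E(\ell'\nu-\theta W)^2+\E(\ell'\I^{-1}\ell)}{(\E W)^2}.
\]
\end{theorem}

This is the bound in the full model $\M$; the estimator is not told that \eqref{eq:lmm} holds.

As an illustration, consider the ATE under simple randomization with $N=n\ge2$, $w=1$ and $\nu_1-\nu_0$ constant. Let $b\sim N(0,\sigma_b^2)$ be scalar and let $q_0=q_1=q$ take values in $\{-1,1\}$. The case $q=1$ is the random-intercept model. Write $\rho=\sigma_b^2/(\sigma^2+\sigma_b^2)$, and let $V_{\rm av}$ be the variance with the true averaged predictions $\nu_a$. Then (Appendix~\ref{app:gauss})
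\begin{equation}\label{eq:three}
V_{\rm or}=\frac{\sigma^2}{np(1-p)},\qquad
V^*=V_{\rm or}\Big\{1+\frac{\rho}{1+(n-2)\rho}\Big\},\qquad
V_{\rm av}=\frac{V_{\rm or}}{1-\rho}.
\end{equation}
We draw four conclusions, the last two from further calculations in Appendix~\ref{app:gauss}.

\begin{itemize}
\item The ratio $V_{\rm av}/V^*$ tends to infinity as $\rho\to1$. At $\rho=0.29$, the largest intraclass correlation in the continuous-outcome simulations of \citet{alene}, it equals $1.22$ for $n=5$ and $1.35$ for $n=23$.

\item Suppose the $q(X_i)$ are independent fair signs. The residuals $Y_i-\nu_{A_i}(N,X_i)$ are then uncorrelated and independent of $A$. The estimator of \citet{pk21}, with the true regression and coefficient $\beta$ on the sum of the other residuals, has variance $\{1+(n-1)\beta^2\}V_{\rm av}$. It too loses an unbounded factor.

\item The leave-one-out BLUPs of Remark 2 attain $V^*$ in \eqref{eq:three}, but not in general. Take $n=2$, $p=1/2$, no covariates, independent standard normal center effects in the two arms, and $\sigma=1$. For the counterfactual mean they give variance $77/32$, whereas $V^*=12/5$.

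\item Stratifying by center can raise the bound. Take $n=2$ in the illustration and treat one patient per center, chosen at random. This gives $V^*=2\sigma^2=V_{\rm or}$ for a random intercept. For independent fair signs it gives $V^*=2(\sigma^2+\sigma_b^2)$, which exceeds the value $2\sigma^2(1+\rho)$ under simple randomization with $p=1/2$ whenever $\sigma_b>0$.
\end{itemize}

\section{Discussion}\label{sec:disc}
With many small centers, part of the variation between centers can be removed without any modeling assumption, and \eqref{eq:V} gives the exact limit. The proof of Theorem~\ref{th:upper} does not use the conditional independence of patients given the center effect. The lower bound holds even when that independence is assumed. Conditional independence therefore does not lower the minimax risk.

The results have three limitations. First, they concern $k\to\infty$ with a fixed, possibly unbounded, distribution of center sizes. Second, randomization must be known and independent across centers, which excludes blocks that span several centers. Third, $\epsilon_k(P)$ may tend to zero slowly, and we have not studied the estimator by simulation. In a trial of moderate size, the working-model estimator of Remark 2 may well be the more practical choice. The bound $V^*$ measures what it gives up in large samples.

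\appendix
\section{Theoretical derivations}
\subsection{The augmentation space}\label{app:aug}
For an observation $o=(x,a,y)$, let $z^J(o)$ be the table with covariates $x$, with $y_i$ as the outcome of patient $i$ in arm $a_i$ for $i\in J$, and with $y^\circ$ in every other outcome entry. Write $\pi_S(a_S\mid x)=P(A_S=a_S\mid X=x)$.

\begin{lemma}\label{le:R}
For every real-valued function $f$ we have $KRf=Kf$ and
\begin{equation}\label{eq:RK}
Rf(o)=\sum_S\frac1{\pi_S(a_S\mid x)}\sum_{J\subseteq S}(-1)^{|S\setminus J|}Kf\{z^J(o)\}.
\end{equation}
Also $|Rf|\le3^n\sup|f|$ on $\{N=n\}$. Consequently $f-Rf\in\G$ whenever $f$ is bounded, measurable and zero for large $N$, and $Rg=0$ for $g\in\G$.
\end{lemma}

\begin{proof}
The function $\Delta_Sf$ depends on $y$ only through $y_S$, and $\sum_S\Delta_Sf=f$ by inclusion--exclusion. In the $S$th term of $KRf$, we may replace $y^a$ by $y^{a'}$, since $a'_S=a_S$. After averaging over $a$, the assignment $a'$ has law $\pi$. That term is therefore $K\Delta_Sf$, and summing over $S$ gives $KRf=Kf$.

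Next, $Kf\{z^J(o)\}=\sum_{a'}\pi(a'\mid x)f(x,a',y^{[J\cap H]})$, where $H=\{i:a_i'=a_i\}$. Take the alternating sum over $J\subseteq S$. If some $i\in S$ is outside $H$, the terms belonging to $a'$ cancel in pairs. Otherwise they sum to $\pi(a'\mid x)\Delta_Sf(x,a',y)$. This proves \eqref{eq:RK}. Finally, \eqref{eq:R} has $3^n$ terms indexed by $J\subseteq S$, each an average of values of $\pm f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:form}]
The stated functions belong to $\G$. Conversely, let $g\in\G$. Then $g=g-Rg$ is the sum over $S$ of $\Delta_Sg$ minus its average over the $a_i$, $i\notin S$. Take these averages one at a time. Averaging a function $u$ over $a_i$ subtracts $(a_i-p)(u|_{a_i=1}-u|_{a_i=0})$ from it. The last factor involves neither $a_i$ nor, as $i\notin S$, $y_i$. This gives the stated form.

On $\{N\ge i\}$, $A_i$ is independent of $(X,A_{-i},Y_{-i})$. The $i$th summand in $N\bar\Pi$ is thus the orthogonal projection $\Pi_i$ on the square-integrable functions $\one\{N\ge i\}(A_i-p)h(X,A_{-i},Y_{-i})$. The ranges of the $\Pi_i$ have closed span $\Lambda$, and each $\Pi_i$ commutes with multiplication by bounded functions of $N$. Hence $\bar\Pi$ is self-adjoint, $0\le\bar\Pi\le I$, and its kernel is $\Lambda^\perp$. By the spectral theorem, $(I-\bar\Pi)^j$ converges strongly to the projection on $\Lambda^\perp$.
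\end{proof}

\begin{proof}[Proof of \eqref{eq:F}]
The first two properties follow as in Lemma~\ref{le:R}. Truncation in $N$ then shows that $\ip\beta\Phi\in\Lambda$. For density, we use the fact that the reproducing kernel Hilbert space of a Gaussian kernel is dense in $L^2$ of every finite Borel measure on a Euclidean space \citep[Theorem 4.63]{sc}.

It suffices to approximate a function $g\in\G$ supported on $\{N=n\}$. Let $\tilde P$ be the sum, over all $J$ and $a'$, of the laws of $(X,a',Y^{[J]})$ restricted to $\{N=n,\ \pi(a'\mid X)>0\}$. This is a finite measure, and by \eqref{eq:R},
\[
\|f-Rf\|_{L^2(P)}\le C_n\|f\|_{L^2(\tilde P)}
\]
for all $f$ supported on $\{N=n\}$, with a constant $C_n$. Choose $f=\ip\beta\kappa$, supported on $\{N=n\}$, close to $g$ in $L^2(\tilde P)$. Then $(1+3^n)\ip\beta\Phi=f-Rf$ is close to $g-Rg=g$ in $L^2(P)$.

For the second choice of $\Phi$, use Proposition~\ref{pr:form} and approximate each $h_i$ separately for each value of $(N,i,A_{-i})$.
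\end{proof}

\subsection{Proof of Theorem~\ref{th:upper}}\label{app:upper}
Given all tables and the assignments in the other centers, $\ip{\hat\beta_{-c}}{\Phi_c}$ has mean zero, because $K\Phi=0$. This proves (a).

For (b), put
\[
D_c=\ip{\hat\beta_{-c}}{\Phi_c}-g^*(O_c),\qquad \xi_k=k^{-1/2}\sum_cD_c .
\]
Then $r_c-\theta W_c=(\E W)\phi^*(O_c)-D_c$, which gives the expansion. All these variables are square-integrable, since $\gamma\|\hat\beta_{-c}\|^2\le\sum_dT_d^2$. Given the other centers, $D_c$ is an element of $\Lambda$ evaluated at $O_c$. In particular, it has conditional mean zero.

\emph{Squared terms.} Let $\hat\beta$ be the ridge solution based on all centers. Put $\hat r_c=T_c-\ip{\hat\beta}{\Phi_c}$ and $\Gamma_{-c}=\gamma I+\sum_{d\ne c}\Phi_d\otimes\Phi_d$. Subtracting the two sets of normal equations gives
\begin{equation}\label{eq:stab}
\hat\beta-\hat\beta_{-c}=\hat r_c\,\Gamma_{-c}^{-1}\Phi_c,\qquad\text{so that}\qquad\|\hat\beta-\hat\beta_{-c}\|\le|\hat r_c|/\gamma .
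\end{equation}
Hence $|r_c|\le(1+1/\gamma)|\hat r_c|$. By the definition of $\hat\beta$, for every $\beta$,
\begin{equation}\label{eq:loo}
\sum_cr_c^2\le(1+1/\gamma)^2\Big\{\sum_c(T_c-\ip\beta{\Phi_c})^2+\gamma\|\beta\|^2\Big\}.
\end{equation}
Let $\alpha_k$ be the infimum in the definition of $\epsilon_k(P)$. Take expectations in \eqref{eq:loo}, divide by $k$ and minimize over $\beta$. This gives
\[
\E r_1^2\le(1+3/\gamma)\{\E(T-g^*)^2+\alpha_k\}.
\]
The expression in braces is at most $\E T^2$, as one sees by taking $\beta=0$. By orthogonality, $\E r_1^2=\E(T-g^*)^2+\E D_1^2$. Therefore
\begin{equation}\label{eq:diag}
\E D_1^2\le\alpha_k+3\E T^2/\gamma .
\end{equation}

\emph{Cross terms.} Let $\hat\beta_{-12}$ be the ridge solution without centers 1 and 2, with the same $\gamma$. For $c=1,2$, let $\tilde D_c=\ip{\hat\beta_{-12}}{\Phi_c}-g^*(O_c)$. The variable $\tilde D_1$ does not involve $O_2$, while $D_2$ and $\tilde D_2$ have mean zero given all centers other than 2. The same holds with the indices exchanged. So
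\[
\E D_1D_2=\E(D_1-\tilde D_1)(D_2-\tilde D_2)\le\E\|\hat\beta_{-1}-\hat\beta_{-12}\|^2 .
\]
Apply \eqref{eq:stab} to the sample without center 1. The squared in-sample residuals of that sample sum to at most $\sum_{d\ne1}T_d^2$, so by symmetry each has mean at most $\E T^2$. Thus $\E D_1D_2\le\E T^2/\gamma^2$. Together with \eqref{eq:diag},
\[
\E\xi_k^2\le\alpha_k+(3/\gamma+k/\gamma^2)\E T^2\le\epsilon_k(P).
\]

We also have $\E\{\phi^*(O_c)D_d\}=0$ for all $c,d$. For $c=d$ this holds because $\phi^*\perp\Lambda$, and for $c\ne d$ because $D_d$ has conditional mean zero. Consequently
\begin{equation}\label{eq:pyth}
\E\Big\{k^{-1/2}\sum_c(r_c-\theta W_c)\Big\}^2=(\E W)^2V^*+\E\xi_k^2 .
\end{equation}
With (a), this proves the statement for $w=1$.

The limit law in (c) follows from (b) and the central limit theorem. Finally,
\[
\frac1k\sum_c\{r_c-\hat\theta W_c-(\E W)\phi^*(O_c)\}^2\le\frac2k\sum_cD_c^2+\frac{2(\hat\theta-\theta)^2}k\sum_cW_c^2 ,
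\]
which tends to zero in probability by \eqref{eq:diag}. The law of large numbers now gives $\hat V\to V^*$. \qed

\subsection{The efficient influence function: proof of Theorem~\ref{th:lower}(b)}\label{app:eif}
We use the following results from \citet[Theorems 25.20 and 25.21, Lemma 25.23]{vdv}. Suppose that $\theta$ is differentiable at $P$ along one-sided paths $P_{t,s}$ whose scores form a convex cone, and that it has a gradient $\phi$ in the closed linear span of the scores. Then the limit law of any regular estimator has $N(0,\E\phi^2)$ as a convolution factor, and an asymptotically linear estimator with influence function $\phi$ is regular. Moreover, for every sequence of estimators,
\begin{equation}\label{eq:lam}
\sup_{\mathcal A}\ \liminf_{k\to\infty}\ \max_{s\in\mathcal A}\ k\E_{P_{1/\sqrt k,s}}\{\tilde\theta-\theta(P_{1/\sqrt k,s})\}^2\ge\E\phi^2 ,
\end{equation}
where $\mathcal A$ ranges over finite sets of these paths.

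\emph{Step 1: $\phi^*$ is a gradient.} Consider a path $P_t$ in $\M$ that is differentiable in quadratic mean, with score $\dot s$ and with $\E G^2$ bounded. Let $|f|$ be at most a constant times $G$. Then the derivative of $\E_{P_t}f$ at $0$ is $\E f\dot s$. To see this, write the difference of means in terms of densities as $\int(\sqrt{p_t}-\sqrt{p_0})\,f(\sqrt{p_t}+\sqrt{p_0})$. The first factor divided by $t$ converges in $L^2$. The second is bounded in $L^2$ and converges weakly to $2f\sqrt{p_0}$.

Taking $f\in\G$ shows that $\dot s\perp\Lambda$. Taking $f=T$ and $f=W$ shows that $\theta(P_t)$ has derivative $\E\{(T-\theta W)\dot s\}/\E W=\E\phi^*\dot s$.

\emph{Step 2: a cone of scores.} We may assume that $Y_i^0$ and $Y_i^1$ are independent given $(U,X_i)$. Changing their coupling affects neither $P$ nor (C). Let $\mathcal S$ be the set of finite sums of functions
\[
\one\{N=n\}\prod_{i=1}^nu(Z_i),\qquad n\ge1,\quad u\ge0\text{ bounded and measurable}.
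\]
Multiplying the law of $Z$ by one such product gives a multiple of another mixture of product laws: $F_U$ is replaced by $uF_U/\int u\,dF_U$, and the mixing measure is reweighted by $\one\{N=n\}(\int u\,dF_U)^n$. So for $s\in\mathcal S$ and $t\ge0$, the law $P_{t,s}$ with
\[
\frac{dP_{t,s}}{dP}=\frac{1+t\E\{s(Z)\mid O\}}{1+t\E s(Z)}
\]
belongs to $\M$. This density is $1+O(t)$ uniformly. The scores $\E(s\mid O)-\E s$ form a convex cone. Let $\mathcal T$ be its closed linear span, and let $f$ be $\phi^*$ minus its projection on $\mathcal T$. We must show that $f=0$.

Both $\phi^*$ and $\mathcal T$ are orthogonal to $\Lambda$ and to the constants, and hence so is $f$. The law $P$, the statistic $T$, the space $\Lambda$ and every score are invariant under relabeling of patients. We may therefore take $f$ to be a finite, symmetric, measurable function, and then $Kf$ is symmetric too. Since $f\perp\mathcal T$,
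\[
\E\Big[Kf(Z)\one\{N=n\}\prod_iu(Z_i)\Big]=0
\]
for all $n$ and $u$. Substitute $u=\sum_{j\le n}t_ju_j$ with $t_j\ge0$ and extract the coefficient of $t_1\cdots t_n$. By symmetry, $\E[Kf(Z)\one\{N=n\}\prod_iu_i(Z_i)]=0$ for all bounded $u_1,\dots,u_n\ge0$. Hence
\begin{equation}\label{eq:Kf}
Kf(Z)=0\quad\text{almost surely}.
\end{equation}
Condition (C) has not been used so far.

\emph{Step 3: $Rf=0$ almost surely.} Define $R$ using the value $y^\circ$ from (C). On $\{N=n,A=a\}$, the table $z^J(O)$ is $Z$ with a fixed set of outcome entries overwritten by $y^\circ$. Given $(U,X)$, the outcome entries are independent, and each equals $y^\circ$ with positive probability. The law of the overwritten table is therefore absolutely continuous with respect to that of $Z$. By \eqref{eq:Kf}, $Kf\{z^J(O)\}=0$ almost surely, and \eqref{eq:RK} gives the claim.

\emph{Step 4: $R$ is locally bounded.} There is a function $\omega(X)>0$ such that, almost surely and for all $J$,
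\[
P(Y=Y^{[J]}\mid X,A,Y_J)\ge\omega(X).
\]
If the probabilities in (C) are at least $\eta$, take $\omega=\eta^N$. If $\mathcal Y$ is finite, take the minimum of the left side over the finitely many values of $(J,A,Y_J)$ that have positive probability given $X$.

Let $E=\{N=n,\ \omega(X)\ge1/m\}$, and let $u$ be a finite measurable function. Up to sign, the $(S,J)$ term of $Ru(O)$ is $\E\{u(X,A',Y^{[J]})\mid O\}$, where $A'$ is drawn from $\pi(\cdot\mid X)$ conditionally on $A'_S=A_S$. Given $Z$, the assignment $A'$ has law $\pi(\cdot\mid X)$, and it agrees with $A$ on $J$. Thus $(X,A',Y^{[J]})$ has the same law as $(X,A,Y^{[J]})$. By Jensen's inequality, the second moment of this term on $E$ is at most
\[
\E\{\one_E\,u(X,A,Y^{[J]})^2\}\le m\E\big[\one_E\one\{Y=Y^{[J]}\}u(O)^2\big]\le m\E u^2 .
\]
Hence $\|\one_ERu\|_{L^2(P)}\le3^n\sqrt m\,\|u\|_{L^2(P)}$.

\emph{Step 5: conclusion.} Let $f_j$ be $f$ truncated to $[-j,j]$. The functions $\one_E(f_j-Rf_j)$ lie in $\G$. By Steps 3 and 4, they converge in $L^2(P)$ to $\one_Ef$. So $\one_Ef\in\Lambda$. Since $f\perp\Lambda$, we get $\E\one_Ef^2=0$. As $n$ and $m$ are arbitrary, $f=0$. Thus $\phi^*\in\mathcal T$, and the cited results together with Theorem~\ref{th:upper} prove (b). \qed

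\subsection{The minimax risk: proof of Theorem~\ref{th:lower}(a)}
\emph{Lower bound.} Fix $P\in\M$ and $y^\circ\in\mathcal Y$. Replace each potential outcome by $y^\circ$, independently with probability $\eta\in(0,1)$. The resulting law $P_\eta$ of $O$ belongs to $\M$ and satisfies (C). Coupling the original and modified observations gives
\[
\int G^2\,d|P_\eta-P|\le\{2+(y^\circ)^2\}\E[G^2\{1-(1-\eta)^N\}]\longrightarrow0\qquad(\eta\to0).
\]
Fix $\varepsilon>0$. For small $\eta$, any finite set of the local alternatives to $P_\eta$ constructed in Appendix~\ref{app:eif} lies in $B(P,\varepsilon)$ for all large $k$. By \eqref{eq:lam} at $P_\eta$, the limit inferior of the minimax risk over $B(P,\varepsilon)$ is at least $V^*(P_\eta)$.

It remains to show that $\liminf_{\eta\to0}V^*(P_\eta)\ge V^*(P)$. Write $\theta_\eta=\theta(P_\eta)$. On $\{N\le m\}$ we have $P_\eta\ge(1-\eta)^mP$. So for every $g\in\G$,
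\begin{align*}
\E_{P_\eta}(T-\theta_\eta W-g)^2&\ge(1-\eta)^m\E\big[\one\{N\le m\}(T-\theta_\eta W-g)^2\big]\\
&\ge(1-\eta)^m\E\big[\one\{N\le m\}(T-\theta_\eta W-g^*)^2\big].
\end{align*}
The second inequality holds because $\one\{N\le m\}(g^*-g)$ lies in $\Lambda$, which is orthogonal to $T-\theta_\eta W-g^*$ under $P$. Take the infimum over $g$, let $\eta\to0$, and then let $m\to\infty$. Since $\theta_\eta\to\theta$ and the law of $W$ does not change, the claim follows.

\emph{Upper bound.} Fix $\beta\in\mathbb H$ and $t\in(0,1)$, and let $Q\in B(P,\varepsilon)$. Put $\zeta=k^{-1/2}\sum_c\{r_c-\theta(Q)W_c\}$, so that $k\{\hat\theta-\theta(Q)\}^2=\zeta^2/\bar W^2$. By \eqref{eq:pyth}, the bound on $\E\xi_k^2$ and orthogonality, all applied at $Q$,
\[
\E_Q\zeta^2\le\E_Q\{T-\theta(Q)W-\ip\beta\Phi\}^2+k^{-1/3}(\|\beta\|^2+4\E_QT^2).
\]
Let $E=\{\bar W<(1-t)\E_QW\}$. Outside $E$, we have $\zeta^2/\bar W^2\le\zeta^2/\{(1-t)\E_QW\}^2$. On $E$, we use $\bar W\ge1$, the Cauchy--Schwarz inequality, and \eqref{eq:loo} with $\beta=0$ to get
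\[
\zeta^2/\bar W^2\le\sum_c\{8T_c^2+2\theta(Q)^2W_c^2\}.
\]
For each $c$, the event $E$ implies $\sum_{d\ne c}W_d<(1-t)k\E_QW$. This larger event is independent of $O_c$. For $k\ge2/t$ it has probability at most $\exp\{-t^2k/(8\E_QW^2)\}$, by Chernoff's method and the inequality $e^{-u}\le1-u+u^2/2$ for $u\ge0$. Since $\E_QG^2$ and $\theta(Q)$ are bounded on $B(P,\varepsilon)$, the contribution of $E$ to the risk tends to zero uniformly. Thus
\[
\limsup_{k\to\infty}\sup_{Q\in B(P,\varepsilon)}k\E_Q\{\hat\theta-\theta(Q)\}^2\le\sup_{Q\in B(P,\varepsilon)}\frac{\E_Q\{T-\theta(Q)W-\ip\beta\Phi\}^2}{(1-t)^2(\E_QW)^2}.
\]
The ratio on the right is a continuous function of the means of finitely many functions, each bounded by a multiple of $G^2$. Let $\varepsilon\to0$, then $t\to0$, and minimize over $\beta$. By \eqref{eq:F}, the result is $V^*(P)$. \qed

\subsection{A degenerate law: proof of Theorem~\ref{th:lower}(c)}
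Take $N=2$, simple randomization with $p=1/2$, $w=1$, $(\lambda_1,\lambda_0)=(1,0)$ and $\mathcal Y=\{\pm1,\pm3\}$. Let the center effect be a pair $(u,v)$ of independent fair signs. Independently, let the $X_i$ be uniform on $\{1,2\}$. Set
\[
(Y_i^0,Y_i^1)=(u,\,2u+uv)\ \text{ if }X_i=1,\qquad (Y_i^0,Y_i^1)=(v,\,u)\ \text{ if }X_i=2 .
\]
Let $E=\{X=(1,2)\}$ and $f=\one_E(1-A_2)(A_1-\tfrac12)\operatorname{sign}(Y_1)\operatorname{sign}(Y_2)$.

For a table with covariates $(1,2)$, we have $8Kf=\{\operatorname{sign}(y_1^1)-\operatorname{sign}(y_1^0)\}\operatorname{sign}(y_2^0)$. Suppose the assignments $(1,1)$ and $(0,1)$ both give observations in the support of $P$. Then $\operatorname{sign}(y_1^1)=y_2^1=y_1^0$, so $Kf=0$. In all cases $|Kf|\le1/4$. It follows that $|\E_Qf|\le Q(O\notin\operatorname{supp}P)$ for every $Q\in\M$. Along a path that is differentiable in quadratic mean at $P$, the right side is $o(t^2)$. Hence $\E f=0$ and $f$ is orthogonal to every score.

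On $E$, expand functions of $O$ in the orthonormal system $1,u,v,uv$, with coefficients depending on $A$. The outcome $Y_2$ equals $u$ or $v$, and $Y_1$ involves $uv$ only when $A_1=1$. By Proposition~\ref{pr:form}, the $uv$-component of any $g\in\Lambda$ is therefore a multiple of $g_0=\one_EA_1(A_2-\frac12)uv$. The function $g_0$ itself lies in $\Lambda$, because $Y_1$ determines $uv$ when $A_1=1$.

The $uv$-component of $T=A_1Y_1+A_2Y_2$ on $E$ is $A_1uv$, which is orthogonal to $g_0$. So $g^*$ has no $uv$-component on $E$. Since $f=\one_E(1-A_2)(A_1-\frac12)uv$ almost surely,
\[
\E\phi^*f=P(E)\,\E\{A_1(1-A_2)(A_1-\tfrac12)\}=1/32 .
\]
Subtracting from $\phi^*$ its projection on $f$ gives a gradient with strictly smaller variance. \qed

\subsection{Proof of Theorem~\ref{th:compare}}
We have $T-g_{\rm or}=(W/N)\sum_j\psi_j$, where, with $m_a=m_a(U,X_j)$,
\[
\psi_j=\lambda_1\Big\{\frac{A_j}p(Y_j-m_1)+m_1\Big\}+\lambda_0\Big\{\frac{1-A_j}{1-p}(Y_j-m_0)+m_0\Big\}.
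\]
Let $\mathcal F_i$ be generated by $(U,X,A_{-i},Y_{-i})$. For $j\ne i$, $\psi_j$ is $\mathcal F_i$-measurable, and $\E(\psi_i\mid\mathcal F_i,A_i)$ does not depend on $A_i$. Thus $\E\{(A_i-p)\psi_j\mid\mathcal F_i\}=0$ for all $i,j$. It follows that
\begin{equation}\label{eq:or}
T-\theta W-g_{\rm or}\ \text{ is orthogonal to }\Lambda\text{ and to }g_{\rm or}.
\end{equation}
This gives the identity in (b).

If $V^*=V_{\rm or}$, then $g_{\rm or}=g^*(X,A,Y)$ almost surely. Under the density assumption, the law of $(U,X,A,Y)$ on $\{N=n\}$ is equivalent to the product of the law of $(U,X,A)$ and a fixed measure for $Y$. Since $g_{\rm or}$ does not involve $Y$, Fubini's theorem shows that it is almost surely a function of $(X,A)$. Then
\[
h_U(X_1)=\frac{N}{Wp(1-p)}\E\{(A_1-p)g_{\rm or}\mid U,X\}
\]
is a function of $X$. Conversely, if $h_U(X_1)$ is a function of $X$, then by symmetry so is every $h_U(X_i)$. In that case $g_{\rm or}\in\Lambda$, and \eqref{eq:or} gives $g^*=g_{\rm or}$.

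For (a), note that $g_h\in\Lambda$, so $V(h)\ge V^*$. If equality holds, then $g_h=g^*$, and \eqref{eq:or} gives $g_{\rm or}-g_h\perp\Lambda$. Put $d_i=h_U(X_i)-h(N,X_i)$ and
\[
\tilde d_2=\Big\{\frac{\lambda_1A_2}{p^2}-\frac{\lambda_0(1-A_2)}{(1-p)^2}\Big\}Y_2-h(N,X_2),
\]
so that $\E(\tilde d_2\mid U,X)=d_2$. For $n\ge2$ and bounded $u$, the function $\one\{N=n\}(A_1-p)u(X_1)u(X_2)\tilde d_2$ lies in $\Lambda$. In its inner product with $g_{\rm or}-g_h=(W/N)\sum_j(A_j-p)d_j$, only the term $j=1$ survives. Conditional independence of patients 1 and 2 gives
\[
0=\E\big[\one\{N=n\}\,d_1u(X_1)\,d_2u(X_2)\big]=\E\big[\one\{N=n\}\{\E(d_1u(X_1)\mid U)\}^2\big].
\]
Let $u$ run through the indicators of a countable generating $\pi$-system that contains the whole space. We conclude that $d_1=0$ almost surely on $\{N=n\}$. \qed

\subsection{Gaussian outcomes}\label{app:gauss}
\begin{proof}[Proof of Theorem~\ref{th:gauss}]
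Put $v=\I^{-1}\ell$ and $s=v'L_A'\Omega_A^{-1}(Y-L_A\nu)$. Given $X$, $s$ is the score at $t=0$ for shifting the mean of the table from $\nu$ to $\nu+tv$. Direct calculation gives $\E(s\mid X)=0$ and
\[
\E(s^2\mid X)=\E(Ts\mid X)=\ell'v .
\]
By the Cauchy--Schwarz inequality, $\E(s^2\mid X)\le\E(T^2\mid X)$. Also $\ell'\nu=\E(T\mid X)$. So $T^*=\ell'\nu+s$ is square-integrable.

For any table with stacked outcomes $y$, we have $KT^*=\ell'\nu+v'\I(y-\nu)=\ell'y=KT$. The function $T-T^*$ is affine in $Y$. Restrict it to a set of values of $X$ on which $N$ and its coefficients are bounded, and replace each $Y_i$ by its truncation to $[-j,j]$. The result lies in $\G$. Letting $j\to\infty$ and then enlarging the set shows that $T-T^*\in\Lambda$.

Now let $f\in L^2(P)$ satisfy $Kf(Z)=0$ almost surely. Given $X$, the table has a nondegenerate normal law, so the conditional mean of $f$ remains zero after any shift of $\nu$. Differentiating in this exponential family gives $\E(fs\mid X)=0$. As $\E(f\mid X)=0$ too, $f$ is orthogonal to $T^*-\theta W$.

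Applied to $f\in\G$, this shows that $g^*=T-T^*$, which gives both formulas. Applied to the function $f$ in \eqref{eq:Kf}, it gives $\E f^2=\E f\phi^*=0$. Hence $\phi^*\in\mathcal T$, as required in Appendix~\ref{app:eif}.
\end{proof}

\emph{Derivation of \eqref{eq:three}.} Write $\mathbf q=(q(X_i))_{i\le n}$. For every $a$, $\Omega_a=\sigma^2I+\sigma_b^2\mathbf q\mathbf q'$. All diagonal entries of its inverse equal
\[
\varpi=\frac{\sigma^2+(n-1)\sigma_b^2}{\sigma^2(\sigma^2+n\sigma_b^2)} .
\]
Let $v_0$ have entries $1-p$ for the treated outcomes and $-p$ for the control outcomes. Then $L_Av_0=A-p\one$ and $\I v_0=np(1-p)\varpi\,\ell$. Since $\ell'v_0=1$, we obtain $V^*=1/\{np(1-p)\varpi\}$, which is the stated value.

Let $\varepsilon=Y-L_A\nu$. The $i$th entry of $\Omega_A^{-1}\varepsilon$ is $\varpi\{\varepsilon_i-\E(\varepsilon_i\mid X,\varepsilon_{-i})\}$. So $\phi^*$ is the AIPW influence function with leave-one-out BLUPs. The values of $V_{\rm or}$ and $V_{\rm av}$ follow from the independence of $A$ and the respective residuals.

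\emph{The two further examples.} In the example with independent effects in the two arms, $\I$ is block diagonal by arm. The vector $\one$ is an eigenvector of the treated block, with eigenvalue $\frac14\cdot\frac13+\frac14\cdot\frac12=\frac5{24}$. Hence $V^*=\frac12\cdot\frac{24}5=\frac{12}5$. With leave-one-out BLUPs, the influence function is $\frac34(\varepsilon_1+\varepsilon_2)$ if both patients are treated, $\frac54\varepsilon_i$ if only patient $i$ is treated, and zero otherwise. Its variance is $\frac14\cdot\frac{27}8+\frac12\cdot\frac{25}8=\frac{77}{32}$.

When exactly one of two patients is treated, the two assignments reveal disjoint entries of the table. Then $\I$ has two blocks, each equal to $\frac12(\sigma^2I+\sigma_b^2\mathbf q\mathbf q')^{-1}$. This gives $V^*=2\sigma^2+\sigma_b^2\E\{q(X_1)-q(X_2)\}^2$, and hence the values in Section~\ref{sec:gauss}.

\end{document}
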